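# Size-Change Analysis with Weights: Linear Time Is Decidable, Quadratic and Polynomial Time Are Not

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weighted control-flow graph records, for each argument of a recursive call, the parameter it comes from and the number of constructors added or removed. Termination of such graphs is known to be decidable. We determine which polynomial bounds on their running time can be decided: for a real $\alpha\ge1$, the property "the running time is $O(N^\alpha)$" is decidable if and only if $\alpha<2$.

Linear time has a finite, PSPACE-complete criterion. Quadratic time is undecidable with nine parameters, and the polynomial-time graphs are not recursively enumerable. We also show that polynomial growth becomes undecidable for the loop programs of Ben-Amram, Jones and Kristiansen once the successor is allowed, which answers an open question about that language.

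## Introduction

We want to know how much the size-change method can say about the running time of a recursive definition. The principle of Lee, Jones and Ben-Amram [16] replaces a program by a control-flow graph that says which arguments decrease. Hyvernat [14] refines this graph for languages with constructors. An argument may then be described as $\langle w\rangle\mathtt x$, a value whose depth exceeds that of the parameter $\mathtt x$ by at most $w\in\mathbf Z$. His test truncates these weights at a bound $B$. When the depth of values is the only information kept, the truncation can be avoided: Ben-Amram [2] decides termination with exact weights, provided each argument is compared with a single parameter.

A terminating graph bounds the running time of every program it represents, and one would like to compute this bound. There are two cases where this can be done completely:

- arguments may be copied and discarded, but never increase [12];
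- arguments may increase, but are never copied or discarded [1, 11, 17, 20].

Ordinary programs do both. We show that for graphs combining the two, a complete analysis exists for linear time and for no polynomial bound from $N^2$ upwards. Let $T_G(N)$ be the length of the longest sequence of calls that the graph $G$ allows on arguments of size at most $N$.

1. Either $T_G(N)=O(N)$ or $T_G(N)=\Omega(N^2)$. Deciding which is PSPACE-complete (Theorem 2.6).
2. No algorithm separates $T_G(N)=O(N^2)$ from $T_G(N)=\Omega(N^3)$, even in arity $9$ (Theorem 3.3).
3. No algorithm separates $T_G(N)=O(N^3)$ from $T_G(N)=2^{\Omega(N)}$, even in some fixed arity (Theorem 3.4).

All the graphs used in 2 and 3 pass the original size-change test, so the difficulty does not come from termination. By 3, every sound and effective proof system for polynomial time, whether it uses types, ranking functions or potentials, fails on some graph that runs in cubic time.

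Section 1 defines graphs and their running time, and Section 2 gives the criterion for linear time. Section 3 proves the undecidability results and extends them to loop programs. An appendix contains the PSPACE bounds.

#### Comparison with other work

For size-change graphs without weights, Colcombet, Daviaud and Zuleger [12] proved that a terminating graph runs in time $\Theta(N^\alpha)$ for a computable rational $\alpha$. Graphs without copying are vector addition systems with states (VASS). For these, Brázdil et al. [11] decide linear time and prove the gap up to $N^2$. Polynomial time is decidable [17], and the degree is computable [20, 1].

The graphs studied here are the fan-in free systems of [2]; see [4] for a survey. They are also the difference constraint programs on which Sinn, Zuleger and Veith [19] base their bound analysis. Our results show that no analysis of this abstraction can always return the right degree.

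We reuse several ideas.

- The graph of threads in Section 2 is close to the reduction to VASS in [2], and the linear-programming argument inside one of its components is that of [11].
- The coding of a Turing machine by affine maps of a square is classical. It was combined with Hooper's theorem in [8].
- The matrices in Section 3.3 are those of Blondel and Tsitsiklis [10].

The new steps are the induction on rank that handles copying (Lemma 2.5) and the simulation of lossy linear processes by a graph that can never set an argument to zero (Lemmas 3.2 and Theorem 3.3).

### Ambient Programming Language

We need only unary natural numbers, built from $\mathtt Z$ and $\mathtt S$. A program is a set of mutually recursive clauses. Each clause removes some constructors by pattern matching and makes one call, whose arguments are pattern variables under some constructors. When several clauses match, any of them may be chosen. This stands for the tests that the static analysis has forgotten.

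Every graph below can be written as such a program, with one clause per arc. The lower bounds therefore apply to any language with a recursive datatype.

#### Vocabulary and notation

We write $[d]=\{1,\dots,d\}$. Vectors are compared componentwise, and $\mathbf 1$ is the all-ones vector. The *mass* $|x|$ of a vector $x\ge0$ is the sum of its entries. A *cycle* is a nonempty closed path.

### Examples

The definition

```
f S[x] y  ->  f x y
f x S[y]  ->  f S[y] y
```

takes quadratic time, because the second clause refills `x` with a copy of `y`. If the first clause also decrements `y`, the time becomes linear.

In the definition

```
g S[S[x]] y c  ->  g x S[S[y]] c
g x y S[c]     ->  g y S[c] c
```

the first clause moves `x` into `y`, and the second starts a new round. The time is $\Theta(N^3)$. It becomes $\Theta(N^2)$ if the first clause adds one constructor to `y` instead of two, and exponential if it adds three. (These bounds follow from Lemma 3.2.) All three versions have the same unweighted size-change graph.

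#### Idea of the proof

A parameter that is overwritten often enough places no constraint on a long run. To decide linear time, we follow only the parameters that survive, and we solve a linear program on their weights.

For undecidability we generalize `g`. A round converts one vector into another at fixed exchange rates, then overwrites whatever was not converted. It cannot overwrite with zero, only with another parameter, so each round receives a free supply of order $N$. Once the values are much larger than $N$, this supply is negligible. The rounds then behave like a real dynamical system in which any deviation from the intended computation loses mass.

## 1. Interpreting Calls

### 1.1. Graphs and Running Time

**Definition 1.1.** A *graph* of arity $d\ge1$ is a finite directed multigraph in which each arc $e$ carries a map $\sigma_e:[d]\to[d]$ and a vector $w_e\in\mathbf Z^d$. We write this label as the substitution
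$$[\,x_1:=x_{\sigma_e(1)}+w_e(1);\ \dots;\ x_d:=x_{\sigma_e(d)}+w_e(d)\,],$$
and omit the parameters that are unchanged.

In the notation of [14], the $i$-th argument is $\langle w_e(i)\rangle\mathtt x_{\sigma_e(i)}$. Weights are finite and written in binary. We let $W\ge1$ be a bound on their absolute values.

**Definition 1.2.** A *run* of length $L$ is a path $e_1\cdots e_L$ together with vectors $v_0,\dots,v_L\in\mathbf N^d$ such that
$$v_t(i)=v_{t-1}(\sigma_{e_t}(i))+w_{e_t}(i).$$
The *running time* $T_G(N)\in\mathbf N\cup\{\infty\}$ is the supremum of the lengths of runs with $v_0\le N\mathbf 1$.

Larger values never disable a call. Hence $T_G$ is unchanged if the equation is replaced by "$\le$", which is the usual reading of size-change constraints.

### 1.2. Composition

Labels extend to paths. The empty path has the identity map and weight $0$, and
$$\sigma_{\pi\pi'}=\sigma_\pi\circ\sigma_{\pi'},\qquad w_{\pi\pi'}(i)=w_\pi(\sigma_{\pi'}(i))+w_{\pi'}(i).\tag{1}$$
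The *rank* of $\pi$ is the size of the image of $\sigma_\pi$. It counts the parameters on which the final arguments depend.

**Lemma 1.3.**

1. A run along $\pi$ from $v$ to $v'$ satisfies $v'(i)=v(\sigma_\pi(i))+w_\pi(i)$.
2. A path carries a run from $N\mathbf 1$ if and only if each of its prefixes $\pi$ satisfies $w_\pi\ge-N\mathbf 1$.
3. The rank of a path is at most the rank of each of its factors.

*Proof.* The first point is an induction on $\pi$, and the second follows from it. The third holds because composition cannot increase the size of an image. ∎

## 2. A Criterion for Linear Time

### 2.1. Graph of Threads

**Definition 2.1.** The *graph of threads* $G^\sharp$ is defined as follows.

- Its vertices are the pairs $(f,X)$, where $f$ is a vertex of $G$ and $X$ is a tuple of $k$ distinct elements of $[d]$, for some $1\le k\le d$.
- Let $e:f\to g$ be an arc of $G$, and let $Y$ be a $k$-tuple such that $X=\sigma_e(Y)$ has distinct entries. Then $e$ gives an arc $(f,X)\to(g,Y)$ of weight $w_e(Y)\in\mathbf Z^k$.

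Maps are applied to tuples entry by entry. We write $\nu$ for the number of vertices of $G^\sharp$.

A path from $(f,X)$ to $(g,Y)$ lies above a path $\pi$ of $G$, and its rank is defined to be that of $\pi$. It satisfies $\sigma_\pi(Y)=X$, and its total weight is $w_\pi(Y)$. In a run from $v$ to $v'$ along $\pi$, this weight equals $v'(Y)-v(X)$.

A cycle at $(f,X)$ fixes each entry of $X$, so its rank is at least $k$.

**Definition 2.2.** A cycle through $k$-tuples is *exhaustive* if its rank is exactly $k$. A strongly connected component of $G^\sharp$ is *critical* if it contains both

- an exhaustive cycle, and
- cycles $c_1,\dots,c_m$, with $m\ge1$ and repetitions allowed, whose weights add up to a vector $\ge0$.

After an exhaustive cycle at $(f,X)$, every argument descends from a parameter in $X$.

For the function `f` of the introduction, consider the vertex that follows `y` alone. The first clause is a cycle of weight $0$, and the second is an exhaustive cycle, so this component is critical. The first clause by itself runs in linear time, which shows why the exhaustive cycle is required.

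### 2.2. Combinatorial Lemmas

**Lemma 2.3.** If $G^\sharp$ has a critical component, then $T_G(N)=\Omega(N^2)$.

*Proof.* Let $\gamma$ be an exhaustive cycle at $(f,X)$, and let $c_1,\dots,c_m$ be as in Definition 2.2. Choose a closed path $\alpha_0\cdots\alpha_m$ at $(f,X)$ such that $\alpha_{j-1}$ ends at the base point of $c_j$. For $n\ge1$, put
$$\rho=\alpha_0\,c_1^n\,\alpha_1\cdots c_m^n\,\alpha_m\,\gamma .$$
There is a constant $C$, independent of $n$, such that the length of $\rho$ lies between $n$ and $Cn$, and $w_\rho(X)\ge-C\mathbf 1$. The map $\sigma_\rho$ fixes each entry of $X$. Its image is contained in $X$, because $\rho$ ends with $\gamma$.

A prefix of $\rho^n$ has the form $\rho^j\pi$, where $j\le n$ and $\pi$ is a prefix of $\rho$. If $j=0$, all its weights are at least $-WCn$. If $j\ge1$, then $i'=\sigma_{\rho\pi}(i)$ belongs to $X$ for every $i$, and (1) gives
$$w_{\rho^j\pi}(i)=w_{\rho^{j-1}}(i')+w_{\rho\pi}(i)\ \ge\ -Cn-2WCn .$$
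By Lemma 1.3, $T_G\big((2W+1)Cn\big)\ge n^2$. Since $T_G$ is nondecreasing, the lemma follows. ∎

**Lemma 2.4.** Suppose that a component of $G^\sharp$ contains no nonempty family of cycles of total weight $\ge0$. Then there is a constant $C$ such that, for all $M\ge0$, every path in this component with weight $\ge-M\mathbf 1$ has length at most $C(M+1)$.

*Proof.* If the component has no cycle, there is nothing to prove. Otherwise, consider the convex hull of the weights of its simple cycles. It does not meet the nonnegative orthant. Indeed, if it did, some convex combination with rational coefficients would be $\ge0$, and clearing denominators would give a forbidden family.

Separating the hull from the orthant gives a vector $\lambda\ge0$ whose scalar product with the weight of each simple cycle is at most $-1$.

Now decompose the path into $m$ simple cycles and a simple path. The scalar product of its weight with $\lambda$ is at least $-M|\lambda|$ and at most $-m+\nu W|\lambda|$. So $m\le(M+\nu W)|\lambda|$, and the path has length at most $\nu(m+1)$. ∎

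**Lemma 2.5.** If $G^\sharp$ has no critical component, then $T_G(N)=O(N)$.

*Proof.* Call a set of paths of $G$ *fast* if there is a constant $C$ such that every run along one of these paths, starting from values at most $M$, has length at most $C(M+1)$.

Finite sets are fast, and so are subsets and finite unions of fast sets. The concatenation of two fast sets is fast, because the values at the end of the first part are at most $M+WC(M+1)$.

Let $P_k$ consist of the empty path and all paths of rank at least $k$. The set $P_{d+1}$ is fast, and $P_1$ contains every path. We assume that $P_{k+1}$ is fast and prove that $P_k$ is fast.

Let $\pi$ have rank at least $k$. Choose a $k$-tuple $Y$ such that $\sigma_\pi(Y)$ has distinct entries. The same then holds for every suffix of $\pi$, so $\pi$ lifts to a path of $G^\sharp$ through $k$-tuples. The lift consists of at most $\nu$ pieces, each inside one component, joined by single arcs. It is therefore enough to show that the paths lifting into a fixed component of $k$-tuples form a fast set. There are two cases.

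*The component contains an exhaustive cycle.* Since it is not critical, Lemma 2.4 applies to it. Along a run that starts from values at most $M$, the weight of the lift is $v'(Y)-v(X)\ge-M\mathbf 1$. The length of the run is thus at most $C(M+1)$.

*The component contains no exhaustive cycle.* Cut the path as $\pi_1\cdots\pi_m\pi'$. Here each $\pi_j$ is the shortest nonempty prefix of rank at most $k$ of what remains, and $\pi'$ has no such prefix. Each $\pi_j$ is an element of $P_{k+1}$ followed by one arc, and $\pi'\in P_{k+1}$.

If $m\ge\nu$, two of the $m+1$ cutting points lie at the same vertex of $G^\sharp$. The cycle between them contains some $\pi_j$, so its rank is at most $k$. It is then exhaustive, a contradiction. Hence $m<\nu$, and the path belongs to a concatenation of boundedly many fast sets. ∎

### 2.3. The Criterion

**Theorem 2.6 (Size-change principle for linear time).** A graph $G$ satisfies $T_G(N)=O(N)$ if and only if $G^\sharp$ has no critical component. Otherwise $T_G(N)=\Omega(N^2)$. Deciding which case holds is PSPACE-complete.

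*Proof.* The characterization and the gap follow from Lemmas 2.3 and 2.5. The complexity bounds are proved in Appendix A. ∎

The graph is not assumed to terminate. If it does not, then $T_G(N)=\infty$ for large $N$, and the second case holds.

#### The Algorithm

1. Build $G^\sharp$ and compute its strongly connected components.
2. Keep the components that contain an exhaustive cycle. This is a reachability question on pairs formed by a vertex and a map $[d]\to[d]$.
3. In each remaining component, look for a nonzero nonnegative circulation of total weight $\ge0$. This is a linear program.

The running time of $G$ is linear exactly when no such circulation exists.

## 3. Failure of Completeness Above Linear Time

### 3.1. Reaction Systems

**Definition 3.1.** A *reaction system* of dimension $n$ is a finite directed graph whose vertices are called *instructions*. Each instruction $a$ has a finite list of *reactions* $(p_j,p'_j)$, where $p_j,p'_j\in\mathbf Q_{\ge0}^n$ and $p_j\ne0$.

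For $x,z\in\mathbf R_{\ge0}^n$, write $x\to_a z$ if there are reals $\mu_j\ge0$ such that
$$\sum_j\mu_jp_j\le x\qquad\text{and}\qquad z=\sum_j\mu_jp'_j .$$
A *trajectory with noise $\beta$* consists of a path $a_0a_1\cdots$ and nonnegative vectors $x_t,z_t$ such that
$$x_t\to_{a_t}z_t\qquad\text{and}\qquad x_{t+1}\le z_t+\beta\mathbf 1 .$$

Whatever part of $x$ is not consumed is lost. Multiplying all reactions by a positive integer does not change $\to_a$, so when building a graph we may assume that they have integer entries.

To a reaction system $\mathcal S$ we associate a graph $G_{\mathcal S}$ of arity $2n+1$. Its parameters are two vectors $x,y$ of length $n$ and a counter $c$. Its vertices are the instructions, and it has two kinds of arcs:

- for each reaction $(p,p')$ of $a$, a *reaction loop* at $a$ labeled $[\,x:=x-p;\ y:=y+p'\,]$;
- for each arc $a\to b$ of $\mathcal S$, a *transfer arc* $a\to b$ labeled $[\,x:=y;\ y:=c\mathbf 1;\ c:=c-1\,]$.

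The transfer arcs cut a run into *rounds*, numbered from $0$.

This graph passes the test of [16]. A cycle that contains a transfer arc decreases $c$. Any other cycle decreases some entry of $x$.

**Lemma 3.2.** For each reaction system there is a constant $K\ge1$ such that the following holds for all $N\ge4K$.

1. Suppose that $|x_t|\le S$ for all $t\le N$, in every trajectory with noise $N$ and $x_0\le N\mathbf 1$. Then $T_{G_{\mathcal S}}(N)\le(N+1)(S+1)$.
2. Take a trajectory with noise $N/4$, with $x_0\le N\mathbf 1$ and with $L\le N/2$ steps. Then there is a run from $N\mathbf 1$ in which, for each $t<L$, round $t$ starts with $x\ge x_t$ and has length at least $|z_t|/K-K$.

*Proof.* Let $K$ bound the number of reactions of each instruction, and also the sum of the masses $|p'_j|$ over these reactions.

For 1, take a run from values at most $N$. The counter $c$ allows at most $N+1$ rounds, and each round starts with $y\le N\mathbf 1$. Let $x_t$ be the value of $x$ at the start of round $t$, and let $\mu_j$ be the number of times this round uses reaction $j$. These data form a trajectory with noise $N$. Each reaction loop lowers $|x|$ by at least one, so round $t$ contains at most $|x_t|\le S$ loops.

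For 2, suppose that round $t$ starts with $x\ge x_t$, as it does for $t=0$. Let the $\mu_j$ witness $x_t\to_{a_t}z_t$, and use reaction $j$ exactly $\lfloor\mu_j\rfloor$ times. This keeps $x$ nonnegative and adds at least $z_t-K\mathbf 1$ to $y$.

The round started with $y\ge(N/2)\mathbf 1$, since $c$ has been decremented fewer than $N/2$ times. The next round therefore starts with
$$x\ \ge\ z_t+(N/2-K)\mathbf 1\ \ge\ z_t+(N/4)\mathbf 1\ \ge\ x_{t+1}.$$
Finally, $|z_t|\le K\sum_j\mu_j$, so the number of loops in the round is at least $\sum_j\mu_j-K\ge|z_t|/K-K$. ∎

### 3.2. Quadratic Time

A deterministic Turing machine is *immortal* if it has an infinite run from some configuration. Any state and any bi-infinite tape are allowed as a starting point. We use the following result.

**Theorem (Hooper [13]).** It is undecidable whether a Turing machine is immortal.

The space of configurations is compact. Hence, if a machine is not immortal, there is an $H\ge1$ such that no run has $H$ steps.

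**Theorem 3.3.** From a Turing machine one can compute a size-change terminating graph $G$ of arity $9$ such that

- $T_G(N)=\Omega(N^3)$ if the machine is immortal;
- $T_G(N)=O(N^2)$ otherwise.

*Proof.* Let the tape alphabet be $\{0,\dots,s-1\}$. Write a configuration as $(q,\ell,r)$, where $\ell$ and $r$ are infinite words read outwards from the head. The first letter of $r$ is the scanned cell.

The machine is then a finite set of instructions of the form
$$(q,\ a\ell,\ br)\ \mapsto\ (q',\ u\ell,\ vr),$$
where $a,b$ are letters and $u,v$ are finite words. Writing $b'$ and moving right has $u=b'a$ and $v$ empty. Writing $b'$ and moving left has $u$ empty and $v=ab'$. We join one instruction to another when the target state of the first is the source state of the second.

*Tapes as real numbers.* For a letter $j$, let $\varphi_j(\xi)=(2j+\xi)/(2s)$. For a word $u=u_1\cdots u_m$, let $\varphi_u=\varphi_{u_1}\circ\cdots\circ\varphi_{u_m}$. The intervals $\varphi_j([0,1])$ are pairwise disjoint subsets of $[0,1]$.

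An infinite word $\ell$ determines the unique point $\langle\ell\rangle$ that lies in $\varphi_u([0,1])$ for every prefix $u$ of $\ell$.

Conversely, let $\xi\in[0,1]$. The words $u$ with $\xi\in\varphi_u([0,1])$ are the prefixes of one finite or infinite word. Let $\operatorname{tape}(\xi)$ be this word, padded with zeros if it is finite. We have
$$\langle u\ell\rangle=\varphi_u(\langle\ell\rangle),\qquad \operatorname{tape}(\varphi_u(\xi))=u\operatorname{tape}(\xi).\tag{2}$$

*The reactions.* Put $h(\xi,\eta)=(\xi,\,1-\xi,\,\eta,\,1-\eta)$. This map is affine and injective, and its values on $[0,1]^2$ have mass $2$. Give the instruction above the four reactions
$$\Big(h\big(\varphi_a(i),\varphi_b(j)\big),\ h\big(\varphi_u(i),\varphi_v(j)\big)\Big),\qquad i,j\in\{0,1\}.$$
This defines a reaction system $\mathcal S$ of dimension $4$. We take $G=G_{\mathcal S}$.

Since all the maps are affine, the nonnegative combinations of the four reactions are exactly the pairs
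$$\Big(m\,h\big(\varphi_a(\xi),\varphi_b(\eta)\big),\ m\,h\big(\varphi_u(\xi),\varphi_v(\eta)\big)\Big),\qquad m\ge0,\ \ \xi,\eta\in[0,1].\tag{3}$$
So every step $x\to z$ has $|z|\le|x|$, with equality exactly when $(x,z)$ is a pair of the form (3).

*The immortal case.* Let $(q_t,\ell_t,r_t)$ be an infinite run, and put $h_t=h(\langle\ell_t\rangle,\langle r_t\rangle)$. Define
$$x_t=\frac{tN}{4}\,h_t,\qquad z_t=\frac{tN}{4}\,h_{t+1}.$$
By (2) and (3), $x_t\to z_t$. Also $x_{t+1}=z_t+(N/4)h_{t+1}$ and $h_{t+1}\le\mathbf 1$, so this is a trajectory with noise $N/4$. Lemma 3.2 gives
$$T_G(N)\ \ge\sum_{t<\lfloor N/2\rfloor}\Big(\frac{tN}{2K}-K\Big)=\Omega(N^3).$$

*The other case.* Choose $H$ such that no run of the machine has $H$ steps. We claim that there are constants $\theta\in[0,1)$ and $C$ such that every trajectory with $H$ steps and noise $\beta$ satisfies
$$|x_H|\le\theta|x_0|+C\beta.\tag{4}$$

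Suppose not. Then for each integer $j>4H$, some trajectory with $H$ steps and noise $\beta_j$ has
$$|x_H|>(1-1/j)|x_0|+j\beta_j .$$
Steps do not increase mass, so $|x_H|\le|x_0|+4H\beta_j$. Together these give $(j-4H)\beta_j<|x_0|/j$. In particular $x_0\neq0$. Rescale each trajectory, and its noise, so that $|x_0|=1$. Then $\beta_j\to0$.

All the vectors and multipliers in these trajectories are bounded. Pass to a subsequence along which the instructions are the same and these quantities converge. The limit is a trajectory with noise $0$ and $|x_H|\ge|x_0|=1$.

No step of the limit can lose mass. Hence $x_{t+1}=z_t$, and each $(x_t,z_t)$ has the form (3) with $m=1/2$. Write $x_t=\frac12h(\xi_t,\eta_t)$. By (2), the pairs $(\operatorname{tape}(\xi_t),\operatorname{tape}(\eta_t))$, with the states given by the instructions, form a run of the machine with $H$ steps. This contradiction proves (4).

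Now take a trajectory with noise $N$ and $x_0\le N\mathbf 1$. For $t<H$ we have $|x_t|\le4HN$. Applying (4) to each block of $H$ consecutive steps gives, for all $t$,
$$|x_t|\le\max\big(4H,\ C/(1-\theta)\big)\,N .$$
By Lemma 3.2, $T_G(N)=O(N^2)$. ∎

### 3.3. Polynomial Time

A *probabilistic automaton* with $n$ states consists of the following data:

- a rational column-stochastic matrix $A_a$ for each letter $a$;
- a rational initial distribution $\iota$;
- a row vector $F\in\{0,1\}^n$ that marks the accepting states.

It accepts the word $u=a_1\cdots a_m$ with probability $\Pr(u)=FA_{a_m}\cdots A_{a_1}\iota$. Given a rational threshold $\tau\in(0,1)$, the automaton is *empty* if $\Pr(u)\le\tau$ for every word $u$.

**Theorem (Paz [18]; Blondel and Canterini [9]).** Emptiness is undecidable, even for some fixed number of states.

Non-emptiness is recursively enumerable, so emptiness is not.

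Following [10], let $\mathcal A$ consist of the matrices $A_a$ together with the restart matrix $R=\tau^{-1}\iota F$. We need two facts about it.

**(E)** *Suppose that the automaton is empty. If $x_0\le\beta\mathbf 1$ and $x_{t+1}\le A_tx_t+\beta\mathbf 1$, with $A_t\in\mathcal A$ and $x_t\ge0$, then $|x_t|\le(t+1)n\beta/\tau$.*

To see this, apply a product of matrices from $\mathcal A$ to a nonnegative vector. Stochastic factors preserve the mass. The first $R$ multiplies the mass by at most $1/\tau$ and leaves a multiple of $\iota$. Each later $R$ multiplies it by some $\Pr(u)/\tau\le1$. So the whole product multiplies the mass by at most $1/\tau$. Finally, $x_t$ is bounded by a sum of $t+1$ such products applied to $\beta\mathbf 1$.

**(N)** *Suppose that the automaton is not empty. Then there is a sequence $A_t\in\mathcal A$ such that $|A_{t-1}\cdots A_0\,\iota|=2^{\Omega(t)}$.*

For this, choose $u$ with $\Pr(u)>\tau$, and repeat the matrices of $u$ followed by $R$. Each repetition multiplies $\iota$ by $\Pr(u)/\tau>1$.

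**Theorem 3.4.** From a probabilistic automaton with $n$ states one can compute a size-change terminating graph $G$ of arity $2n+1$ such that

- $T_G(N)=O(N^3)$ if the automaton is empty;
- $T_G(N)=2^{\Omega(N)}$ otherwise.

*Proof.* Take one instruction for each $A\in\mathcal A$, and an arc for every ordered pair of instructions, equal or not. The reactions of $A$ are the pairs $(e_i,Ae_i)$, where $e_i$ ranges over the unit vectors. Then $x\to_Az$ implies $z\le Ax$, and $x\to_AAx$ always holds. Let $G$ be the associated graph.

If the automaton is empty, (E) allows $S=O(N^2)$ in the first part of Lemma 3.2. Otherwise, (N) gives a trajectory without noise from $x_0=\iota$ whose mass grows exponentially. The second part of the lemma applies to its first $\lfloor N/2\rfloor$ steps. ∎

### 3.4. The Frontier

**Theorem 3.5.** Let $\alpha\ge1$ be a real number. The set of graphs with $T_G(N)=O(N^\alpha)$ is decidable if and only if $\alpha<2$. The set of graphs with polynomial running time is not recursively enumerable. The negative statements hold for size-change terminating graphs of a fixed arity.

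*Proof.* For $\alpha<2$, the property is equivalent to linear time, and is decidable by Theorem 2.6. For $2\le\alpha<3$, apply Theorem 3.3. For $\alpha\ge3$, and for polynomial time, apply Theorem 3.4. ∎

Hence the completeness theorems for unweighted graphs [12] and for VASS [20, 1] have no common generalization to weighted graphs. Any terminating analysis of these graphs must sometimes miss the degree, as soon as that degree is at least two.

### 3.5. Extensions

#### Loop programs with a successor

Ben-Amram, Jones and Kristiansen [6] study programs over $\mathbf N$ built from

- assignments `X := e`, where `e` is made of variables, sums and products;
- sequencing and nondeterministic choice;
- `loop X {C}`, which runs `C` *at most* `X` times, where `C` does not assign to `X`.

They prove that it is decidable whether all computed values are polynomially bounded in the inputs. This remains true with the constant constructor, `X := 0` [3]. It fails if loops must perform all their iterations [7]. The case of the other constructor, `X := Y+1`, was left open in this line of work (see [3, 5]).

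**Theorem 3.6.** For the language of [6] extended with `X := Y+1`, the set of programs whose values are polynomially bounded is not recursively enumerable. This holds without products, without `X := 0`, and with loops nested to depth two.

*Proof.* Take $\mathcal A$ as in Section 3.3, and let $D\ge2$ be a common denominator of its entries. The successor lets a program divide by $D$:

```
R1 := Z; ...; RD := Z;
loop X { U := RD; RD := R(D-1); ...; R2 := R1; R1 := U+1 };
Y := RD
```

By induction, after $m$ iterations the register $R_j$ holds $Z+\lfloor(m+D-j)/D\rfloor$. So the largest possible value of $Y$ is $Z+\lfloor X/D\rfloor$.

For $A\in\mathcal A$, let $C_A$ be the following command. It first applies the division to each of $X_1,\dots,X_n$, obtaining $Y_1,\dots,Y_n$. It then performs, for each $j$,
$$X_j:=Z+\sum_i(DA_{ji})\,Y_i ,$$
with integer multiples written as repeated sums.

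Every execution of $C_A$ takes the vector $X$ to a vector at most $AX+CZ\mathbf 1$, for a constant $C\ge1$. If $Z\ge1$, some execution takes it to a vector at least $AX$, because $D(Z+\lfloor X_i/D\rfloor)\ge X_i$.

The program is `loop Z {choose one of the` $C_A$`}`. If the automaton is empty, (E) bounds all values by $O(N^2)$ on inputs at most $N$. Otherwise, (N) produces values $2^{\Omega(N)}$ when all inputs equal $N$. ∎

#### Remaining questions

Theorem 2.6 does not cover arguments of unknown size, written $\langle\infty\rangle$ in [14]. Nor does it cover arguments bounded by several parameters at once, for which termination is already undecidable [2]. We have not determined the exact place of quadratic or polynomial time in the arithmetical hierarchy. We also do not know whether a graph can have a running time strictly between polynomial and exponential.

## Appendix A. Complexity of the Criterion

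### A.1. Membership in PSPACE

Every cycle decomposes into simple cycles. So a component of $k$-tuples has a family of cycles of total weight $\ge0$ exactly when some convex combination of the weights of its simple cycles is $\ge0$. By Carathéodory's theorem, $k+1$ simple cycles suffice.

A nondeterministic algorithm can therefore find a critical component as follows.

1. Guess a vertex $(f,X)$.
2. Guess an exhaustive cycle at $(f,X)$ arc by arc, storing only the current vertex and the map $\sigma$ of the path so far.
3. Guess $k+1$ cycles of length at most $\nu$, each with a path to it from $(f,X)$ and a path back. Store only the weights of the cycles.
4. Check by linear programming that some convex combination of these weights is $\ge0$.

The number $\nu$ is at most exponential in the size of $G$, so all stored data have polynomial size. Savitch's theorem gives membership in PSPACE.

### A.2. Hardness

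It is PSPACE-complete to decide whether $m$ given deterministic finite automata accept a common word [15]. If they do, they accept one of length at most $L$, the product of their numbers of states.

Build a graph with one vertex. It has a parameter $x_q$ for each state $q$ of each automaton, and one more parameter $b$. It has the following loops.

- For each letter $a$, a loop that sets $x_q:=x_{\delta(q,a)}$ for all $q$, and $b:=b-1$.
- A loop $\#$ that sets $b:=b+L$ and, for all $q$, sets $x_q:=x_{q_0}$ if $q$ is accepting and $x_q:=x_{q_0}-1$ otherwise. Here $q_0$ is the initial state of the automaton that contains $q$.

By (1), the block $\#\,a_\ell\cdots a_1$ leaves $x_{q_0}$ unchanged if the automaton of $q_0$ accepts $a_1\cdots a_\ell$. Otherwise it decrements $x_{q_0}$.

If there is a common word of length at most $L$, its block can be repeated forever from the vector $\mathbf 1$. The running time is then infinite.

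If there is no common word, each block lowers the sum of the $m$ parameters $x_{q_0}$. No $x_q$ ever exceeds $N$, so a run from values at most $N$ uses $\#$ at most $mN$ times. The parameter $b$ then allows at most $N+LmN$ other loops, and the running time is linear.

Since PSPACE is closed under complement, deciding linear time is PSPACE-hard. ∎
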